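\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\loc}{\operatorname{loc}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Commutator lower bounds without medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Li and K.~Li recently proved that if a higher order commutator of a non-degenerate singular integral is bounded, then its symbol, which may be complex-valued, belongs to BMO. We give a short, elementary proof of this theorem and of its two-weight form. The commutator of order $k$ is tested on $k+1$ explicit pairs of bounded functions, and the lower bound comes from the Cauchy--Schwarz inequality. No median and no case distinction on the symbol is needed. We also shorten the proof of the rectangular BMO lower bound for bi-commutators.
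\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a singular integral operator on $\R^n$ with kernel $K$, and let $b$ be a complex-valued function. The commutators of $T$ with the symbol $b$ are
\[
C_b^1(T)=[b,T]=bT-Tb,\qquad C_b^k(T)=[b,C_b^{k-1}(T)].
\]
The lower bound problem is to control the oscillation of $b$ by the norm of $C_b^k(T)$. As usual in this problem, the operator enters only through the formula
\begin{equation}\label{eq:form}
\langle C_b^k(T)f,g\rangle=\iint (b(x)-b(y))^kK(x,y)f(y)g(x)\ud y\ud x,
\end{equation}
where $b\in L^k_{\loc}$ and $f,g$ are bounded functions supported on two cubes at a positive distance from each other.

The first lower bounds are due to Coifman, Rochberg and Weiss \cite{CRW}, Janson \cite{J} and Uchiyama \cite{U}. For general kernels, Hyt\"onen \cite{Hyt} settled the case $k=1$ by approximate weak factorization. He also treated every $k$ for real $b$, by refining the median method of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR}. Wei and Zhang \cite{WZ} introduced a complex median for first order commutators. The remaining case, that of complex $b$ and $k\ge2$, was solved by J.~Li and K.~Li \cite{LL}, whose proof is the only one we know of. They take as median a suitable root of a monic polynomial $P$ of degree $k$ that nearly minimizes $\int_Q|P(b)|$. They then distinguish three cases according to the distribution of $b$ on a second cube. The third case splits in two and uses Hahn--Banach duality. Our purpose is to replace all of this by one direct computation.

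We work with the kernels of \cite{Hyt,LL}. An \emph{$\omega$-Calder\'on--Zygmund kernel} satisfies $|K(x,y)|\le C|x-y|^{-n}$ for $x\neq y$, and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac1{|x-y|^n}\,\omega\Big(\frac{|x-x'|}{|x-y|}\Big)
\]
for $|x-x'|<|x-y|/2$. Here $\omega$ is increasing and $\omega(t)\to0$ as $t\to0$. We call $K$, and also $T$, \emph{non-degenerate} in either of the following situations.
\begin{enumerate}
\item $K$ is an $\omega$-Calder\'on--Zygmund kernel, and there is $c_0>0$ with this property: for all $y\in\R^n$ and $r>0$, some $x$ with $|x-y|\ge r$ satisfies $|K(x,y)|\ge (c_0r^n)^{-1}$.
\item $K(x,y)=|x-y|^{-n}\Omega\big(\frac{x-y}{|x-y|}\big)$, where $\Omega\in L^1(\mathbb S^{n-1})$ has a Lebesgue point $\theta_0$ with $\Omega(\theta_0)\ne0$.
\end{enumerate}
Such a kernel is nearly constant on suitable pairs of cubes. This fact is a form of \cite[Proposition 2.2.1]{Hyt} and is also the starting point of \cite{LL}. We include its proof in Section \ref{sec:pre}.

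\begin{prop}\label{prop:cube}
Let $K$ be non-degenerate and $\eps>0$. There is $M=M(n,K,\eps)\ge1$ with the following property. For every cube $Q$ there are a translate $\wt Q\subset MQ$ of $Q$, at a positive distance from $Q$, and a number $a\in\C$ with $|a|\le M|Q|$, such that $\kappa=aK$ satisfies
\begin{equation}\label{eq:flat}
\sup_{x\in\wt Q}\fint_Q|\kappa(x,y)-1|\ud y\le\eps,\qquad
\sup_{y\in Q}\fint_{\wt Q}|\kappa(x,y)-1|\ud x\le\eps.
\end{equation}
\end{prop}

The difficulty is therefore the varying argument of $(b(x)-b(y))^k$ in \eqref{eq:form}. Our idea is to cancel it by multiplying by
\begin{equation}\label{eq:mult}
\bigg(\frac{\overline{b(x)}-\overline{b(y)}}{(1+|b(x)|)(1+|b(y)|)}\bigg)^k.
\end{equation}
By the binomial theorem, \eqref{eq:mult} is a linear combination of $k+1$ products $f(y)g(x)$ with $|f|,|g|\le1$, so it can be inserted in \eqref{eq:form}. Its product with $(b(x)-b(y))^k$ is nonnegative. Once $b$ is normalized, the Cauchy--Schwarz inequality shows that this product has average at least $6^{-k}$.

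Two features of this argument have precedents. Testing on the conjugate of the symbol was used by Hyt\"onen, K.~Li and Oikari \cite[Section 2]{HLO} for second order commutators of the Riesz transforms on $L^2$, under additional integrability assumptions. Expanding a function of $(x,y)$ into products of bounded functions goes back to \cite{CRW,J}, where it serves to remove the kernel. What we add is the denominator in \eqref{eq:mult}. It makes the test functions bounded, while preserving both positivity and the separation of variables. As a result, one argument covers all orders and exponents, rough kernels, weights, and symbols that are merely in $L^k_{\loc}$.

We obtain the main theorem of \cite{LL} together with the Bloom type strengthening proved there (see \cite{B,LOR} for the origin of such estimates). The weighted notation is recalled in Section \ref{sec:pre}.

\begin{thm}\label{thm:main}
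Let $k\ge1$, $1<p<\infty$ and $b\in L^k_{\loc}(\R^n;\C)$, and let $T$ be non-degenerate in the sense of \textup{(1)} or \textup{(2)}. Then
\[
\|b\|_{\BMO}^k\lesssim\|C_b^k(T)\|_{L^p\to L^p}.
\]
More generally, if $\mu,\lambda\in A_p$ and $\nu=\mu^{1/p}\lambda^{-1/p}$, then
\begin{equation}\label{eq:bloom}
\|b\|_{\BMO_{\nu^{1/k}}}^k\lesssim\big([\mu]_{A_p}[\lambda]_{A_p}\big)^{1/p}\,\|C_b^k(T)\|_{L^p(\mu)\to L^p(\lambda)}.
\end{equation}
The implied constants depend only on $n$, $k$ and $K$.
\end{thm}

The second result of \cite{LL} concerns bi-commutators, whose lower bounds were studied earlier by Airta, Hyt\"onen, K.~Li, Martikainen and Oikari \cite{AHLMO}. An $\omega$-Calder\'on--Zygmund kernel is \emph{symmetrically non-degenerate} if the point $x$ in (1) can be chosen so that $|K(y,x)|\ge(c_0r^n)^{-1}$ as well. For cubes $I\subset\R^n$, $J\subset\R^m$ and $R=I\times J$, put
\[
\Osc_2(b,R)=\Big(\fint_R\big|b(x,y)-\langle b(\cdot,y)\rangle_I-\langle b(x,\cdot)\rangle_J+\langle b\rangle_R\big|^2\ud x\ud y\Big)^{1/2}.
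\]
Testing on conjugates removes the case distinction from the proof of this result too.

\begin{thm}\label{thm:bi}
Let $T_1$ on $\R^n$ and $T_2$ on $\R^m$ have symmetrically non-degenerate $\omega$-Calder\'on--Zygmund kernels, and let $b\in L^2_{\loc}(\R^n\times\R^m;\C)$. Then
\[
\|b\|_{\BMO_{\rm rect}}:=\sup_R\Osc_2(b,R)\lesssim\|[[b,T_1],T_2]\|_{L^2\to L^2}.
\]
\end{thm}

\noindent\textbf{Notations and conventions.}
Both $\langle f\rangle_E$ and $\fint_Ef$ denote the average of $f$ over $E$, and $\langle f,g\rangle=\int fg$. The cube $MQ$ has the same center $c_Q$ as $Q$ and $M$ times its side length. Constants implied by $\lesssim$ depend only on the dimensions, the kernels and $k$.

\section{Preliminaries}\label{sec:pre}

We first prove two standard facts, one on weights and one on kernels. The new step is Lemma \ref{lem:key}.

For $1<p<\infty$ and $p'=p/(p-1)$, a weight $\mu$ belongs to $A_p$ if
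\[
[\mu]_{A_p}=\sup_Q\,\langle\mu\rangle_Q\langle\mu^{1-p'}\rangle_Q^{p-1}<\infty,
\]
the supremum being over all cubes. For a weight $\rho$ we set
\[
\|b\|_{\BMO_\rho}=\sup_Q\frac1{\langle\rho\rangle_Q}\fint_Q|b-\langle b\rangle_Q|,
\]
and $\rho=1$ gives $\|b\|_{\BMO}$. All we need about weights is the familiar comparison of their arithmetic and geometric means (cf.\ \cite{Hr}).

\begin{lem}\label{lem:w}
Let $\mu,\lambda\in A_p$ and $\nu=\mu^{1/p}\lambda^{-1/p}$. If $\wt Q\subset MQ$ is a translate of $Q$, then
\[
\langle\mu\rangle_Q^{1/p}\langle\lambda^{1-p'}\rangle_{\wt Q}^{1/p'}\le M^n\big([\mu]_{A_p}[\lambda]_{A_p}\big)^{1/p}\langle\nu^{1/k}\rangle_Q^k.
\]
\end{lem}

\begin{proof}
Use the $A_p$ condition for $\mu$ on $Q$ and for $\lambda$ on $MQ$, and then Jensen's inequality:
\begin{align*}
\langle\mu\rangle_Q&\le[\mu]_{A_p}\langle\mu^{1-p'}\rangle_Q^{1-p}\le[\mu]_{A_p}e^{\langle\log\mu\rangle_Q},\\
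\langle\lambda^{1-p'}\rangle_{\wt Q}^{p-1}&\le M^{np}[\lambda]_{A_p}\langle\lambda\rangle_Q^{-1}\le M^{np}[\lambda]_{A_p}e^{-\langle\log\lambda\rangle_Q}.
\end{align*}
Multiply these bounds and take $p$-th roots. The claim follows because $e^{\langle\log\nu\rangle_Q}\le\langle\nu^{1/k}\rangle_Q^k$, again by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cube}]
We follow \cite{Hyt}. Let $d$ be the diameter of $Q$ and $r=Ad$, with $A\ge4$. In situation (1), let $c_{\wt Q}$ be the point provided for $y=c_Q$ and this $r$. In situation (2), let $c_{\wt Q}=c_Q+r\theta_0$. In both situations
\[
|K(c_{\wt Q},c_Q)|\gtrsim r^{-n},\qquad r\le|c_{\wt Q}-c_Q|\lesssim r,
\]
where in (1) the last inequality follows from the size bound for $K$. Let $\wt Q$ be the translate of $Q$ centered at $c_{\wt Q}$, and let $a=1/K(c_{\wt Q},c_Q)$. It suffices to prove \eqref{eq:flat} for some $A=A(n,K,\eps)$, since the other assertions then hold with $M\lesssim A^n$. Let $x\in\wt Q$ and $y\in Q$.

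In situation (1) we have $|x-c_{\wt Q}|,|y-c_Q|\le d/2$ and $|c_{\wt Q}-y|\ge r/2$. Changing one variable at a time gives
\begin{equation}\label{eq:point}
|\kappa(x,y)-1|\le c_0r^n|K(x,y)-K(c_{\wt Q},c_Q)|\le2^{n+1}c_0\,\omega(1/A),
\end{equation}
which is at most $\eps$ for large $A$.

In situation (2), write $z=(x-y)/r=t\theta$ with $t>0$ and $|\theta|=1$. Then $|z-\theta_0|\le1/A$, so $|t-1|\le1/A$ and $|\theta-\theta_0|\le2/A$. Moreover,
\[
|\kappa(x,y)-1|=\Big|\frac{\Omega(\theta)}{t^n\Omega(\theta_0)}-1\Big|\lesssim\frac1A+|\Omega(\theta)-\Omega(\theta_0)|.
\]
Since $r^n/|Q|\lesssim A^n$, polar coordinates in $z$ bound both averages in \eqref{eq:flat} by a constant times
\[
\frac1A+A^{n-1}\int_{\{\theta\in\mathbb S^{n-1}:\,|\theta-\theta_0|\le2/A\}}|\Omega(\theta)-\Omega(\theta_0)|\ud\theta.
\]
This tends to $0$ as $A\to\infty$, because $\theta_0$ is a Lebesgue point.
\end{proof}

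We come to the main point.

\begin{lem}\label{lem:key}
Let $Q,\wt Q$ be cubes, let $b\in L^k(Q\cup\wt Q;\C)$, and let $\kappa$ satisfy \eqref{eq:flat} with $\eps=\frac12\,24^{-k}$. Then there are functions $f$ on $Q$ and $g$ on $\wt Q$ with $|f|,|g|\le1$ such that
\[
\fint_Q|b-\langle b\rangle_Q|^k\le2\cdot24^k\,\Big|\fint_{\wt Q}\fint_Q(b(x)-b(y))^k\kappa(x,y)f(y)g(x)\ud y\ud x\Big|.
\]
\end{lem}

\begin{proof}
Write $\E$ for the average over $(x,y)\in\wt Q\times Q$. All integrals below converge absolutely, by \eqref{eq:flat} and $b\in L^k$. We may assume that $b$ is not a.e.\ constant on $Q$. Both sides of the claim are unchanged when a constant is added to $b$, and both are homogeneous of degree $k$ in $b$. So we may also assume that
\[
\langle b\rangle_Q=0,\qquad\E|b(x)-b(y)|^k=1.
\]
Then $b(x)=\fint_Q(b(x)-b(y))\ud y$. The inequalities of Jensen and Minkowski give in turn
\begin{equation}\label{eq:mom}
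\E|b(x)|^k\le1,\qquad\E|b(y)|^k\le2^k.
\end{equation}
Set
\[
w=(1+|b|)^k,\qquad\Phi(x,y)=\frac{|b(x)-b(y)|^{2k}}{w(x)w(y)}.
\]
By \eqref{eq:mom} and Minkowski's inequality, $\langle w\rangle_{\wt Q}\le2^k$ and $\langle w\rangle_Q\le3^k$. Hence, by the Cauchy--Schwarz inequality,
\[
1=\big(\E|b(x)-b(y)|^k\big)^2\le\E[w(x)w(y)]\;\E\Phi\le6^k\,\E\Phi.
\]
Since $|b(x)-b(y)|^k\le w(x)w(y)$, we also have
\[
0\le\Phi(x,y)\le|b(x)-b(y)|^k\le2^{k-1}\big(|b(x)|^k+|b(y)|^k\big).
\]
With \eqref{eq:flat} and \eqref{eq:mom}, this yields $\E[\Phi|\kappa-1|]\le2^{k-1}(1+2^k)\eps\le4^k\eps$. Therefore
\begin{equation}\label{eq:low}
|\E[\Phi\kappa]|\ge6^{-k}-4^k\eps=\tfrac12\,6^{-k}.
\end{equation}
Finally, the functions $f_j=\bar b^{\,j}/w$, $0\le j\le k$, satisfy $|f_j|\le1$, and the binomial theorem gives
\[
\E[\Phi\kappa]=\sum_{j=0}^k(-1)^j\binom kj\,\E\big[(b(x)-b(y))^k\kappa(x,y)f_j(y)f_{k-j}(x)\big].
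\]
By \eqref{eq:low}, one of the $k+1$ averages on the right has modulus at least $\frac12\,12^{-k}$. Since $\fint_Q|b|^k\le2^k$, the corresponding pair $f=f_j|_Q$, $g=f_{k-j}|_{\wt Q}$ has the required property.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix a cube $Q$. Take $M$, $\wt Q$ and $\kappa=aK$ from Proposition \ref{prop:cube} with $\eps=\frac12\,24^{-k}$. By Lemma \ref{lem:key}, formula \eqref{eq:form} and the bound $|a|\le M|Q|$, there are functions with $|f|\le1_Q$ and $|g|\le1_{\wt Q}$ such that
\begin{equation}\label{eq:local}
\fint_Q|b-\langle b\rangle_Q|^k\lesssim\frac1{|Q|}\,|\langle C_b^k(T)f,g\rangle|.
\end{equation}
Let $N=\|C_b^k(T)\|_{L^p(\mu)\to L^p(\lambda)}$. H\"older's inequality, \eqref{eq:local} and Lemma \ref{lem:w} give
\begin{align*}
\Big(\fint_Q|b-\langle b\rangle_Q|\Big)^k
&\lesssim\frac N{|Q|}\,\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lambda^{1-p'})}
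\le N\langle\mu\rangle_Q^{1/p}\langle\lambda^{1-p'}\rangle_{\wt Q}^{1/p'}\\
&\lesssim N\big([\mu]_{A_p}[\lambda]_{A_p}\big)^{1/p}\langle\nu^{1/k}\rangle_Q^k.
\end{align*}
Dividing by $\langle\nu^{1/k}\rangle_Q^k$ and taking the supremum over $Q$ proves \eqref{eq:bloom}. The unweighted statement is the case $\mu=\lambda=1$, for which Lemma \ref{lem:w} is not needed. \qed

\begin{rem}
The estimate \eqref{eq:local} does not refer to any function space, so it applies to other norms of the commutator as well. For example, for $1<p<q<\infty$ it gives the Campanato type condition
\[
\fint_Q|b-\langle b\rangle_Q|^k\lesssim\|C_b^k(T)\|_{L^p\to L^q}\,|Q|^{1/p-1/q}.
\]
\end{rem}

\section{Proof of Theorem \ref{thm:bi}}

As in \cite[Section 4]{LL}, we use four rectangles and decompose the double difference of $b$ by means of partial averages. We choose the decomposition to be orthogonal, so that one estimate handles all of its pieces. No denominator is needed here, because $L^2$ test functions are admissible.

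Let $K_1,K_2$ be the kernels of $T_1,T_2$, and assume that $N=\|[[b,T_1],T_2]\|_{L^2\to L^2}$ is finite. Fix $R=I_0\times J_0$. By symmetric non-degeneracy, \eqref{eq:point} applies to $K_1$ and to its transpose with the same translate $I_1$ of $I_0$. The same holds for $K_2$ and a translate $J_1$ of $J_0$. Take $A$ so large that all four resulting bounds are at most $1/10$. We obtain constants with $|\alpha_i|\lesssim|I_0|$ and $|\beta_j|\lesssim|J_0|$, for $i,j\in\{0,1\}$, such that
\[
\kappa_{ij}:=\alpha_i\beta_jK_1(x_{1-i},x_i)K_2(y_{1-j},y_j)\quad\text{satisfies}\quad|\kappa_{ij}-1|\le\tfrac14
\]
for all $(x_0,x_1,y_0,y_1)\in I_0\times I_1\times J_0\times J_1$. Let $\E$ be the average over this product, let $\|h\|=(\E|h|^2)^{1/2}$, and put
\[
B=b(x_0,y_0)-b(x_0,y_1)-b(x_1,y_0)+b(x_1,y_1).
\]
Note that $\|B\|<\infty$, since $b\in L^2_{\loc}$.

Let $E_i$ and $F_j$ denote averaging in $x_i$ and in $y_j$. These are commuting orthogonal projections, and hence so are
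\[
P_0=(1-E_0)E_1,\quad P_1=E_0,\qquad S_0=(1-F_0)F_1,\quad S_1=F_0.
\]
We have $P_0P_1=0$. Moreover, $1-P_0-P_1=(1-E_0)(1-E_1)$ annihilates $B$, because no term of $B$ depends on both $x_0$ and $x_1$. The same is true of $S_0,S_1$. Thus $B$ is the orthogonal sum of the four functions $h_{ij}=P_iS_jB$. Each $h_{ij}$ depends only on $(x_i,y_j)$, and
\[
h_{00}=(1-E_0)(1-F_0)\,b(x_0,y_0),\qquad\text{so that}\qquad\|h_{00}\|=\Osc_2(b,R).
\]

The kernel of $[[b,T_1],T_2]$ from $I_i\times J_j$ to $I_{1-i}\times J_{1-j}$ is $(-1)^{i+j}B\,K_1(x_{1-i},x_i)K_2(y_{1-j},y_j)$. It is square integrable, so the kernel representation extends from bounded test functions to those in $L^2$. Consequently
\[
\big|\E[B\kappa_{ij}\overline{h_{ij}}]\big|
=\frac{|\alpha_i\beta_j|}{|R|^2}\,\big|\big\langle[[b,T_1],T_2](\overline{h_{ij}}\,1_{I_i\times J_j}),1_{I_{1-i}\times J_{1-j}}\big\rangle\big|
\le CN\|h_{ij}\|,
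\]
where $C$ depends only on the dimensions and the kernels. By orthogonality and the bound $|\kappa_{ij}-1|\le\frac14$,
\[
\|h_{ij}\|^2=\E[B\overline{h_{ij}}]\le\big(CN+\tfrac14\|B\|\big)\|h_{ij}\|.
\]
Hence $\|B\|\le2\max_{i,j}\|h_{ij}\|\le2CN+\frac12\|B\|$, and we conclude that $\Osc_2(b,R)\le\|B\|\le4CN$. \qed

\end{document}
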